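\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\sH{{\mathfrak H}} \def\sM{{\mathfrak M}} \def\sN{{\mathfrak N}}
\def\dC{{\mathbb C}} \def\dD{{\mathbb D}} \def\dN{{\mathbb N}}
\def\bL{{\mathbf L}}
\def\RE{{\rm Re\,}} \def\IM{{\rm Im\,}}
\def\ran{{\rm ran\,}} \def\cran{{\rm \overline{ran}\,}}
\def\cspan{{\rm \overline{span}\,}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Systems with a normal main operator]
{Unitary similarity of systems with a normal main operator:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given for the theorem of Arlinski\u{\i}, Hassi, and
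de Snoo on the unitary similarity of minimal passive systems with
normal main operators. No approximation theorem is used: Mergelyan's
theorem is replaced by one estimate for a logarithmic potential along
a circle. The realization theorem of the same authors for the class
${\bf S}^{qs}(\sN)$ is also proved directly, by completing two squares.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sM$, $\sN$, and $\sH$ be complex Hilbert spaces. A bounded
block operator
\[
T=\begin{pmatrix} D&C\\ B&A\end{pmatrix}:
\begin{pmatrix}\sM\\ \sH\end{pmatrix}\to
\begin{pmatrix}\sN\\ \sH\end{pmatrix}
\]
determines a discrete-time \textit{system} $\tau=\{T;\sM,\sN,\sH\}$
with \textit{main operator} $A$ and \textit{transfer function}
\begin{equation}\label{TF}
\Theta(\lambda)=D+\lambda C(I-\lambda A)^{-1}B
 =D+\sum_{n=0}^\infty\lambda^{n+1}CA^nB,
\end{equation}
defined for small $|\lambda|$. One calls $\tau$ \textit{passive} when
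$\|T\|\le1$, \textit{controllable} when the sets $A^nB\sM$,
$n\in\dN_0$, span a dense subspace of $\sH$, and \textit{observable}
when the sets $A^{*n}C^*\sN$ do so. A \textit{minimal} system has both
of the last two properties. Systems $\tau_k=\{T_k;\sM,\sN,\sH_k\}$,
$k=1,2$, are \textit{unitarily similar} when
\begin{equation}\label{US}
UA_1=A_2U,\quad UB_1=B_2,\quad C_1=C_2U,\quad D_1=D_2
\end{equation}
for some unitary $U:\sH_1\to\sH_2$.

In general the transfer function determines a minimal passive system
only up to an unbounded similarity; see D.Z.~Arov \cite{A}, and
\cite{AN} for a criterion for unitary similarity. Yu.M.~Arlinski\u{\i},
S.~Hassi, and H.S.V.~de Snoo \cite[Theorem~3.5]{AHS} proved that
unitary similarity does hold when the main operators are normal,
$C_k=SB_k^*$ with $S$ bounded and injective, the spectra $\sigma(A_k)$
have no interior points, and $\rho(A_1)\cap\rho(A_2)$ is connected.
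Their argument rests on Mergelyan's theorem \cite[Theorem~20.5]{Ru},
which provides polynomials approximating $\bar z^nz^m$ uniformly on
$\sigma(A_1)\cup\sigma(A_2)$.

The main purpose of this note is to prove that theorem from first
principles. The condition $C_k=SB_k^*$ reduces it to showing that a
certain \textit{real} measure with vanishing moments is zero
(Lemma~\ref{key}). This statement is classical, being a special case
of the dual form of the Walsh--Lebesgue theorem \cite{W}. The closest
earlier proof is contained in L.~Carleson's paper \cite{C} on
Mergelyan's theorem; see also \cite{L} for the potential-theoretic
approach. The use of the logarithmic potential, and of the fact that
circles meet the complement of the compact set, is taken from
Carleson's argument. The simplification lies in the decisive step,
where the potential is shown to vanish on the compact set itself. Here
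this is done by the fundamental theorem of calculus and Tonelli's
theorem; see Remark~\ref{compare} for a comparison. The complete proof
consists of Lemma~\ref{key} and Theorem~\ref{main}.

The other principal result of \cite{AHS}, Theorem~5.1 there, realizes
each function of the class ${\bf S}^{qs}(\sN)$ by a minimal passive
quasi-selfadjoint system; it is applied, for instance, in \cite{AH}.
The original proof uses a factorized representation from
\cite[Theorem~2.3]{AHS1} and the parametrization of contractive block
operators. Section~\ref{sec4} gives a proof which needs neither, and
which yields the converse statement at the same time.

\section{Preliminaries}

\subsection{Logarithmic potentials}

Let $m$ be the area measure in $\dC$ and let $\mu$ be a finite real
Borel measure on a compact set $K\subset\dC$. Since $\log|w|$ is
locally integrable and $\Delta\log|w|=2\pi\delta_0$, Fubini's theorem
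shows that the integral
\begin{equation}\label{pot}
u(w)=\int_K\log|z-w|\,d\mu(z)
\end{equation}
converges absolutely for almost all $w$, that $u$ is locally
integrable, and that $\Delta u=2\pi\mu$ in the sense of distributions.
Outside $K$ the function $u$ is harmonic. Note also that
\begin{equation}\label{area}
\int_{|w|<s}\frac{dm(w)}{|c-w|}\le 3\pi s,\qquad c\in\dC,\quad s>0,
\end{equation}
because the part where $|c-w|<s$ contributes at most $2\pi s$ and the
remaining part at most $\pi s^2/s$.

\subsection{Real measures with vanishing moments}

\begin{lemma}\label{key}
Let $K\subset\dC$ be compact, and let $\Omega=\dC\setminus K$ be
connected and dense in $\dC$. If a finite real Borel measure $\mu$ on
$K$ satisfies $\int z^n\,d\mu(z)=0$ for all $n\in\dN_0$, then $\mu=0$.
\end{lemma}

\begin{proof}
Let $u$ be as in \eqref{pot}. As $\mu$ is real, for large $|w|$ one has
\[
u(w)=\mu(K)\log|w|-\RE\sum_{n=1}^\infty\frac{1}{nw^n}\int z^n\,d\mu(z)=0.
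\]
Since $u$ is harmonic on the connected set $\Omega$, it vanishes on
all of $\Omega$.

Every circle meets $\Omega$, because $\Omega$ is connected and, being
dense, has points on both sides of the circle. Fix $r>0$ and let $w$ be
a point where \eqref{pot} converges absolutely. The circle
\[
\gamma(t)=w+r(e^{it}-1),\qquad 0\le t\le 2\pi,
\]
passes through $w$ and through some $w'\in\Omega$. The derivative of
$\log|z-\gamma(t)|$ with respect to $t$ has modulus at most
$r/|z-\gamma(t)|$, so that
\[
\bigl|\log|z-w|-\log|z-w'|\bigr|\le\int_0^{2\pi}\frac{r\,dt}{|z-\gamma(t)|};
\]
for $z$ on the circle the right side is infinite. Since $u(w')=0$, it
follows that
\begin{equation}\label{circle}
|u(w)|\le r\int_K\int_0^{2\pi}
\frac{dt\,d|\mu|(z)}{|z-r(e^{it}-1)-w|}.
\end{equation}
Integrate this over $|w|<s$. By Tonelli's theorem and \eqref{area},
\[
\int_{|w|<s}|u|\,dm\le 6\pi^2\,r\,s\,|\mu|(K).
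\]
Letting $r\to0$ gives $u=0$ almost everywhere. Thus $2\pi\mu=\Delta u=0$.
\end{proof}

\begin{remark}\label{compare}
Carleson \cite{C} shows that $u$ vanishes at a given point of
$\partial\Omega$ where \eqref{pot} converges absolutely. He constructs
measures on $\Omega$ with a prescribed circular projection about that
point, bounds their potentials uniformly, and passes to the limit
under the integral sign. Alternatively, one can invoke the theorem
that a connected set with more than one point is non-thin at each
point of its closure \cite[Theorem~3.8.3]{Ra}. Both methods give
pointwise information, which is more than is needed to conclude that
$\mu=0$. In \eqref{circle} the point $w'$ has disappeared, so that no
measure on $\Omega$ has to be constructed and no limit is taken under
an integral sign. Bounding a function by the integral of its gradient
over a curve through one of its zeros is, of course, the familiar
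device behind Poincar\'e's inequality.
\end{remark}

\section{Systems with a normal main operator}

The following theorem contains \cite[Theorem~3.5]{AHS}, where the
systems are in addition assumed to be passive and observable.

\begin{theorem}\label{main}
Let $\tau_k=\{T_k;\sM,\sN,\sH_k\}$, $k=1,2$, be controllable systems
whose transfer functions agree near zero. Assume that:
\begin{enumerate}\def\labelenumi{\rm (\roman{enumi})}
\item $A_1$ and $A_2$ are normal;
\item $C_k=SB_k^*$, $k=1,2$, with an injective $S\in\bL(\sM,\sN)$;
\item $\sigma(A_1)$ and $\sigma(A_2)$ have no interior points, and
$\rho(A_1)\cap\rho(A_2)$ is connected.
\end{enumerate}
Then $\tau_1$ and $\tau_2$ are unitarily similar.
\end{theorem}

\begin{proof}
Comparing coefficients in \eqref{TF} and cancelling $S$ gives
$D_1=D_2$ and
\begin{equation}\label{mom}
B_1^*A_1^nB_1=B_2^*A_2^nB_2,\qquad n\in\dN_0.
\end{equation}
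Let $E_k$ be the spectral measure of $A_k$. For $x\in\sM$ the measures
$\mu_k=(E_k(\cdot)B_kx,B_kx)$ are positive and carried by
$K=\sigma(A_1)\cup\sigma(A_2)$. By \eqref{mom} the real measure
$\mu_1-\mu_2$ annihilates every $z^n$. The complement of $K$ is
connected, and it is dense as the intersection of the dense open sets
$\rho(A_1)$ and $\rho(A_2)$. Hence $\mu_1=\mu_2$ by Lemma~\ref{key}.

Integration of $z^j\bar z^n$, followed by polarization in $x$, yields
\[
(A_1^jB_1x,A_1^nB_1y)=(A_2^jB_2x,A_2^nB_2y),
\qquad x,y\in\sM,\quad j,n\in\dN_0.
\]
Therefore the formula
\[
U\sum_jA_1^jB_1x_j=\sum_jA_2^jB_2x_j\qquad\text{(finite sums, $x_j\in\sM$)}
\]
defines an isometry. Its domain and range are dense by
controllability, so it extends to a unitary operator
$U:\sH_1\to\sH_2$. By construction $UA_1=A_2U$ and $UB_1=B_2$.
Finally, $C_2U=S(U^*B_2)^*=SB_1^*=C_1$, which completes \eqref{US}.
\end{proof}

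\section{Quasi-selfadjoint systems and the class ${\bf S}^{qs}$}
\label{sec4}

\subsection{Definitions}

Following \cite{AHS}, a passive system $\{T;\sN,\sN,\sH\}$ is called a
\textit{$pqs$-system} if $\ran(T-T^*)\subset\sN$, that is, if $A=A^*$
and $C=B^*$. For such a system controllability and observability are
the same condition. A compact subset of the real line has no interior
points in $\dC$ and has a connected complement. Hence
Theorem~\ref{main} with $S=I$ gives the next result, which is
\cite[Proposition~4.3]{AHS}.

\begin{corollary}\label{uniq}
Minimal $pqs$-systems with the same transfer function are unitarily
similar.
\end{corollary}

Recall that a \textit{Herglotz-Nevanlinna function} is an
$\bL(\sN)$-valued function $F$, holomorphic off the real axis, with
$F(\bar z)=F(z)^*$ and $\IM F(z)\ge0$ for $\IM z>0$.

\begin{definition}[{\cite[Definition~4.4]{AHS}}]
A function $\Theta:\dD\to\bL(\sN)$ on the open unit disk is in the
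class ${\bf S}^{qs}(\sN)$ if $W=\Theta-\Theta(0)$ has the following
properties:
\begin{enumerate}
\item[(S1)] $W$ extends to a Herglotz-Nevanlinna function holomorphic
on $\dC\setminus\bigl((-\infty,-1]\cup[1,\infty)\bigr)$;
\item[(S2)] the strong limits $W(\pm1)=\lim_{r\uparrow1}W(\pm r)$
exist, and
\[
R:=I-\tfrac12\bigl(W(1)-W(-1)\bigr)\ge0;
\]
\item[(S3)] with $M:=\frac12\bigl(W(1)+W(-1)\bigr)$ one has
$\Theta(0)=-M+R^{1/2}XR^{1/2}$ for some contraction $X$ in $\cran R$.
\end{enumerate}
\end{definition}

Only radial limits are required in (S2), so the realization below
applies in particular when the limits exist nontangentially.

\subsection{A criterion for passivity}

\begin{proposition}\label{crit}
Let $A$ be a selfadjoint contraction in $\sH$, let $B\in\bL(\sN,\sH)$
and $D\in\bL(\sN)$, and put
\begin{equation}\label{TW}
T=\begin{pmatrix}D&B^*\\ B&A\end{pmatrix},\qquad
W(\lambda)=\lambda B^*(I-\lambda A)^{-1}B.
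\end{equation}
Then $\|T\|\le1$ if and only if $\Theta=D+W$ satisfies {\rm (S2)} and
{\rm (S3)}.
\end{proposition}

\begin{proof}
For $0<r<1$ let $J_r=I_\sN\oplus\sqrt r\,I_\sH$ and $T_r=J_rTJ_r$.
Clearly $T$ is a contraction precisely when every $T_r$ is. Now
$\|T_r\|\le1$ means that $2\RE(T_rp,q)\le\|p\|^2+\|q\|^2$ for all $p,q$,
or equivalently that
\[
\RE(T_r(x+y),x-y)\le\|x\|^2+\|y\|^2,\qquad x,y\in\sN\oplus\sH.
\]
The operator $H=T_r-(D\oplus0)$ is selfadjoint, so
$\RE(H(x+y),x-y)=(Hx,x)-(Hy,y)$. With $x=a\oplus f$ and $y=b\oplus g$
the inequality therefore reads
\[
\begin{split}
\RE(D(a+b),a-b)&+\bigl[2\sqrt r\,\RE(Ba,f)-((I-rA)f,f)\bigr]\\
&+\bigl[-2\sqrt r\,\RE(Bb,g)-((I+rA)g,g)\bigr]\le\|a\|^2+\|b\|^2 .
\end{split}
\]
If $P\ge0$ is boundedly invertible, completing the square shows that
the maximum of $2\RE(h,f)-(Pf,f)$ over $f$ is $(P^{-1}h,h)$. Maximizing
the two brackets, one finds that $\|T_r\|\le1$ if and only if, for all
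$a,b\in\sN$,
\begin{equation}\label{ineq}
\RE(D(a+b),a-b)+(W(r)a,a)-(W(-r)b,b)\le\|a\|^2+\|b\|^2.
\end{equation}

Since $W(0)=0$ and $W'(t)=B^*(I-tA)^{-2}B\ge0$ on $(-1,1)$, the
operators $W(r)$ and $-W(-r)$ are nonnegative and nondecreasing in $r$.
If \eqref{ineq} holds for all $r<1$, they are also bounded (take $b=0$
or $a=0$), and hence they converge strongly. Thus $\|T\|\le1$ if and
only if the limits $W(\pm1)$ exist and \eqref{ineq} holds with $r=1$.
Substitute $W(1)=I-R+M$, $-W(-1)=I-R-M$, $p=a+b$, and $q=a-b$. Then
\eqref{ineq} with $r=1$ becomes
\begin{equation}\label{ball}
2\RE((D+M)p,q)\le(Rp,p)+(Rq,q),\qquad p,q\in\sN.
\end{equation}

Conditions (S2) and (S3) imply \eqref{ball} by the Cauchy--Schwarz
inequality. Conversely, \eqref{ball} with $q=0$ gives $R\ge0$.
Replacing $p,q$ by $cp,q/|c|$ and optimizing over
$c\in\dC\setminus\{0\}$ gives
$|((D+M)p,q)|\le\|R^{1/2}p\|\,\|R^{1/2}q\|$. By the Riesz
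representation theorem, $D+M=R^{1/2}XR^{1/2}$ with a contraction $X$ in
$\cran R$.
\end{proof}

\begin{remark}
The maximization above is the usual variational description of a Schur
complement, which goes back to M.G.~Kre\u{\i}n \cite{K}. For $D=D^*$
the criterion is his operator interval $-I-W(-1)\le D\le I-W(1)$. The
description of the nonselfadjoint completions as an operator ball is
due to Arlinski\u{\i} and E.R.~Tsekanovski\u{\i} \cite{AT}.
\end{remark}

\subsection{The realization theorem}

One classical fact will be used, namely the Nevanlinna integral
representation combined with Naimark's dilation theorem; see
\cite[\S4]{B}. \textit{If a Herglotz-Nevanlinna function $F$ is
holomorphic outside $[-1,1]$, including the point $\infty$, and
$F(\infty)=0$, then $F(z)=B^*(A-zI)^{-1}B$ for a selfadjoint
contraction $A$ in some Hilbert space $\sH$ and some
$B\in\bL(\sN,\sH)$.}

\begin{theorem}\label{real}
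Each $\Theta\in{\bf S}^{qs}(\sN)$ is the transfer function of a minimal
$pqs$-system, which is unique up to unitary similarity. Conversely,
the transfer function of any $pqs$-system $\{T;\sN,\sN,\sH\}$ is in
${\bf S}^{qs}(\sN)$.
\end{theorem}

\begin{proof}
Let $\Theta\in{\bf S}^{qs}(\sN)$. By (S1) the quoted representation
applies to $F(z)=-W(1/z)$, and it shows that $W$ has the form
\eqref{TW}. The subspace $\cspan\{A^nB\sN:\,n\in\dN_0\}$ reduces $A$
and contains $\ran B$, so it may be taken as $\sH$ without changing
$W$. With $D=\Theta(0)$, the operator $T$ in \eqref{TW} then defines a
minimal system with transfer function $\Theta$. This is a $pqs$-system
by Proposition~\ref{crit}, and it is unique by Corollary~\ref{uniq}.

Conversely, for a $pqs$-system $A$ is a selfadjoint contraction and $W$
is given by \eqref{TW}. Then (S1) follows from
$W(\bar\lambda)=W(\lambda)^*$ and
\[
\IM W(\lambda)=(\IM\lambda)\,B^*(I-\bar\lambda A)^{-1}(I-\lambda A)^{-1}B,
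\]
while (S2) and (S3) follow from Proposition~\ref{crit}.
\end{proof}

\end{document}
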